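\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cf}{\mathcal F}
\newcommand{\ce}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Card}{\operatorname{Card}}

\title{Conditioned Galton-Watson trees with arbitrarily many types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80; 60B10; 05C05}
\keywords{Galton-Watson; random tree; local limit; spanning tree; hypertree}

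\begin{document}

\begin{abstract}
We condition a critical multi-type Galton-Watson tree on the number of individuals of each type, with no restriction on the number of types: there may be as many types as individuals. Under dispersion, moment and aperiodicity conditions, the probability of this event is a product of Poisson probabilities up to a subexponential factor, and the conditioned tree is locally Kesten's tree. We deduce the growth rate and the local behavior of degree-weighted spanning trees of regular graphs of large degree, and of spanning hypertrees.
\end{abstract}

\maketitle

\section{Introduction}

A large critical Galton-Watson (GW) tree looks, near its root, like the tree with one infinite spine introduced by Kesten \cite{K}. Near a typical vertex it looks like a version of this tree whose spine runs backwards, see Aldous \cite{Al}. We refer to Janson \cite{J} for the mono-type theory, including condensation. For $d$ types, after work of P\'enisson \cite{P} and Stephenson \cite{Ste} under moment conditions, Abraham, Delmas and Guo \cite{ADG} proved convergence to Kesten's tree assuming only a finite primitive mean matrix and aperiodicity. They condition on the vector of total progeny by types, in the direction of the left Perron eigenvector. Stufler \cite{Stu} studied the limit near a typical vertex, and Poudevigne and Th\'evenin \cite{PT} the existence of critical tiltings. In these works the offspring distribution is fixed, and the conditioning has subexponential probability, possibly after a tilting.

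The opposite regime has a literature of its own. A Poisson GW tree conditioned to contain exactly one individual of each type is a weighted spanning tree on the set of types. For uniform spanning trees, a local limit of Kesten type was found by Hladk\'y, Nachmias and Tran \cite{HNT} on dense graphs, and by Nachmias and Peres \cite{NP} on regular graphs of large degree. See also K\'usz \cite{Ku} and M\'esz\'aros and Peled \cite{MP}. These proofs use electrical networks, or a comparison with vertices choosing their parents independently. Both tools are specific to Poisson offspring.

We prove a theorem for general offspring distributions which covers the whole range $1\le d\le n$, where $n$ is the size of the tree. If $k=(k_1,\dots,k_d)$ is the prescribed progeny, Theorem \ref{main} states that
\[
\P(|\tau|=k)=e^{o(n)}\prod_{j=1}^d\frac{k_j^{k_j}e^{-k_j}}{k_j!},
\]
and that the conditioned tree is Kesten's tree near a typical vertex. Under a mixing condition, this also holds near the root. The conditioning may thus have probability $e^{-n}$ and still be invisible locally. A first moment is enough when all the $k_j$ are large, and for branching random walks. In general we need $e^\xi$ to be uniformly integrable, where $\xi$ is the number of children, and the theorem is false if $e$ is replaced by any smaller constant.

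We give three applications. The first treats an arbitrary direction $k/n$. The second shows that Janson's dichotomy between Kesten's tree and condensation holds for degree-weighted spanning trees of every connected regular graph of large degree. The third gives the number and the local limit of nearly spanning hyperforests in regular hypergraphs with small codegrees, and of spanning hypertrees in dense ones. For earlier counting results in these directions, see Yuster \cite{Y} on trees of bounded degree, and \cite{AG,GIL} on hypertrees in random hypergraphs.

The proof in \cite{ADG} combines a multi-type Dwass formula with a strong ratio theorem for random walks in fixed dimension. We view the conditioned tree as a hypergraph matching instead. For the upper bound, we adapt the random ordering in Radhakrishnan's proof \cite{R} of Bregman's inequality, as developed in \cite{CK,L} and applied to tree embeddings in \cite{BBKW}. We tilt that argument, so that it gains an exponential factor whenever the branching property fails empirically. A covering argument in the spirit of Chatterjee and Dembo \cite{CD} then identifies the local statistics. For the lower bound we use R\"odl's nibble \cite{Ro} with weights, as in Kahn \cite{Ka}. Entropy and random greedy constructions are combined in a similar way in \cite{KSW} to count perfect matchings.

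Section \ref{sec:trees} contains the hypotheses and the limiting trees. The results are stated in Section \ref{sec:main} and deduced there from two estimates on random forests, which are proved in the Appendix.

\section{Multi-type trees}\label{sec:trees}

\subsection{General notations}
Set $[d]=\{1,\dots,d\}$. For $z\in\N^d$ let $|z|=\sum_jz_j$, and let $\be_j$ be the $j$-th basis vector. Our objects depend on an integer $n\to\infty$, which we omit from the notation. A non-negative variable $\xi$ is \emph{uniformly integrable} if $\lim_{M\to\infty}\limsup_n\E[\xi;\,\xi>M]=0$. We set $H(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. For $\delta\le1/2$, a set of size $n$ has at most $e^{H(\delta)n}$ subsets of size at most $\delta n$.

Let $d=d(n)$ and let $k\in\{1,2,\dots\}^d$ satisfy $|k|=n$. We set
\[
a=k/n\qquad\text{and}\qquad\Pi(k)=\prod_{j\in[d]}\frac{k_j^{k_j}e^{-k_j}}{k_j!}\cdot
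\]
Let $\tau$ be a GW tree in which the offspring $X_i=(X_i^{(j)},j\in[d])$ of an individual of type $i$ has law $p^{(i)}$ on $\N^d$. Children are ordered uniformly at random. We write $\P_a$ when the type of the root has law $a$. We denote by $|\tau|\in\N^d$ the numbers of individuals of each type, by $Z_h$ the size of generation $h$, and by $r_h(\tau)$ the tree cut at height $h$. Let $\tau_n$ be $\tau$ conditioned on $\{|\tau|=k\}$.

As $d$ varies, we observe types through a coloring. Fix a finite set and, for each $n$, an arbitrary map from $[d]$ to this set. Let $\bar\tau$ be the plane tree $\tau$ with types replaced by colors. Our results hold for every such coloring.

\subsection{Hypotheses on the offspring distribution}
Set $m_{ij}=\E[X_i^{(j)}]$ and $\lambda_j=k_j^{-1}\sum_ik_im_{ij}$. Let $\xi$ be distributed as $|X_i|$, with $i$ chosen according to $a$.

\begin{itemize}
\item[$(H_1)$] \textbf{Criticality.} We have $\max_j|\lambda_j-1|\to0$, and $\xi$ is uniformly integrable.
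\item[$(H_2)$] \textbf{Dispersion.} We have $\max_{i,j}m_{ij}/k_j\to0$ and, for every $M$,
\[
\max_{j,l}\frac1{k_jk_l}\sum_ik_i\,\E\big[X_i^{(j)}(X_i^{(l)}-\ind_{\{j=l\}});\,|X_i|\le M\big]\to0.
\]
\item[$(H_3)$] \textbf{Large families.} One of the following holds:
\begin{itemize}
\item[(a)] $e^\xi$ is uniformly integrable;
\item[(b)] $\min_jk_j\to\infty$;
\item[(c)] given their number, the children of an individual of type $i$ have i.i.d.\ types with a law $\mu_i$, and $\max_{i,j}\mu_i(j)/k_j\to0$.
\end{itemize}
\end{itemize}
When the $\lambda_j$ are bounded, $(H_2)$ follows from (b). It also follows from (c) if in addition the means $\E|X_i|$ are bounded.

We use either of two uniform forms of aperiodicity, where $\eps\in(0,1)$ is fixed.
\begin{itemize}
\item[$(H_4)$] The root has a given type $r$, and $p^{(i)}(0)\ge\eps$ for all $i$. There is a stochastic matrix $P$ on $[d]$ such that
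\[
(z_j+1)\,p^{(i)}(z+\be_j)\ge\eps\,\frac{k_j}{k_i}P_{ji}\,p^{(i)}(z)\quad\text{for all }i,j,z.
\]
The determinant $\Delta_r$ of $I-P$ without row and column $r$ is at least $e^{-o(n)}$.
\item[$(H_4')$] The type of the root has law $a$. For all $i,j$ we have $\lambda_j=1$, $p^{(i)}(0)\ge\eps$ and $p^{(i)}(\be_j)\ge\eps a_j$.
\end{itemize}

By the matrix-tree theorem, $\Delta_r$ is the total $P$-weight of the spanning trees of $[d]$ directed towards $r$. The condition on $\Delta_r$ does not require any expansion. For instance, it holds if $d=o(n)$ and $P$ is irreducible with its non-zero entries bounded below.

\subsection{Kesten's tree}
Kesten's tree \emph{seen from a typical vertex}, $\tau^\bullet$, has a spine $u_0,u_1,\dots$, where $u_{l+1}$ is the parent of $u_l$.
\begin{itemize}
\item[-] The type of $u_0$ has law $a$.
\item[-] If $u_l$ has type $j$, then $u_{l+1}$ has type $i$ and offspring $z$ with probability $k_iz_jp^{(i)}(z)/(\lambda_jk_j)$. Its children are ordered uniformly, and $u_l$ is uniform among those of type $j$.
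\item[-] The vertex $u_0$ and the children off the spine start independent GW trees.
\end{itemize}
For a vertex $x$ of a tree $\bt$, let $f_h(\bt,x)$ be the subtree of descendants of the $h$-th ancestor of $x$, pointed at $x$. It is a cemetery point if there is no such ancestor. Let $\bt$ be a finite colored tree and $x$ a vertex of $\bt$ at height $h$. The product along the spine telescopes, so that under $(H_1)$:
\begin{equation}\label{eq:sin}
\P\big(f_h(\bar\tau^\bullet,u_0)=(\bt,x)\big)=(1+o(1))\,\P_a(\bar\tau=\bt).
\end{equation}

Under $(H_4')$, the mean matrix is positive and critical. Let $a^*$ be its right Perron eigenvector, with $\sum_ja_ja_j^*=1$. Let $\tau^*$ be the usual multi-type Kesten's tree associated with $p$ and the root law $a$, see \cite{KLPP} and \cite[Section 2]{ADG}. It is infinite, and we only need the following property from these references. If $x$ is a leaf of type $j$ of a finite tree $\bt$, and $\T(\bt,x)$ is the set of trees obtained by grafting a tree on $x$, then
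\begin{equation}\label{eq:kesten}
\P(\tau^*\in\T(\bt,x))=a_j^*\,\P_a(\tau\in\T(\bt,x)).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Conditioning on the population of every type}
We write $d_{TV}$ for the total variation distance and $\mathcal L$ for the law of a random variable.

\begin{theo}\label{main}
Assume $(H_1)$, $(H_2)$, $(H_3)$, and either $(H_4)$ or $(H_4')$.
\begin{itemize}
\item[(i)] We have $\P(|\tau|=k)=\Pi(k)\,e^{o(n)}$.
\item[(ii)] For every $h$, in probability,
\[
d_{TV}\Big(\frac1n\sum_{x\in\tau_n}\delta_{f_h(\bar\tau_n,x)},\ \mathcal L\big(f_h(\bar\tau^\bullet,u_0)\big)\Big)\to0.
\]
\item[(iii)] Under $(H_4')$, for every $h$, we have $d_{TV}\big(\mathcal L(r_h(\bar\tau_n)),\mathcal L(r_h(\bar\tau^*))\big)\to0$.
\end{itemize}
\end{theo}

The upper bounds need neither criticality nor aperiodicity. For a finite colored tree $\bt$, let $N_\bt$ be the number of vertices of $\bar\tau$ whose subtree of descendants is $\bt$.

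\begin{theo}\label{upper}
Assume $(H_2)$, $(H_3)$, and that the $\lambda_j$ are uniformly bounded. For any law of the root, $\P(|\tau|=k)\le\Pi(k)e^{o(n)}$. Moreover, for all $\bt$ and $\gamma>0$, there is $c>0$ such that for $n$ large:
\[
\P\big(|\tau|=k,\ |N_\bt/n-\P_a(\bar\tau=\bt)|>\gamma\big)\le\Pi(k)\,e^{-cn}.
\]
\end{theo}

\begin{rem}
For fixed $d$, conditions $(H_4)$ and $(H_4')$ are stronger than the aperiodicity of \cite{ADG}. Some condition on $\Delta_r$ is needed when $d$ grows. For Poisson offspring with all $\lambda_j=1$ and $P_{ji}=k_im_{ij}/k_j$, the computations of Section \ref{sec:lower} give $\P(|\tau|=k)=\Pi(k)\Delta_r/k_r$. So in this case our condition is necessary for (i).
\end{rem}

\begin{rem}
The constant $e$ in $(H_3)$(a) is optimal. Let $1<\theta<\theta'<e$, $d=n$ and $k=(1,\dots,1)$. Let $\xi_0$ be a Poisson$(\beta)$ variable plus $L$ times an independent Bernoulli$((1-\beta)/L)$ variable. Take $\beta$ small and $L$ large, so that $\P(\xi_0=0)>\theta'/e$. Give each individual $\xi_0$ children of i.i.d.\ uniform types. With probability $\theta'^{-n}$, give it in addition one child of every type other than its own. Then $(H_1)$, $(H_2)$ and $(H_4)$ hold with $P_{ji}=1/n$, and $\theta^\xi$ is uniformly integrable.

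The star containing each type once has probability at least $(1-o(1))(\P(\xi_0=0)/\theta')^n$. The other trees with $|\tau|=k$ require $n-1$ uniform types to be distinct, so they have total probability at most $e^{-n+o(n)}$. Hence $\tau_n$ is a star with probability tending to $1$.
\end{rem}

We now allow $k$ to have any direction. For $x\in(0,\infty)^d$, write $x^z=\prod_jx_j^{z_j}$ and set
\[
\Psi(x)=\sum_ik_i\log\E[x^{X_i}]-\sum_jk_j\log x_j.
\]

\begin{cor}\label{cor:tilt}
Assume $(H_2)$ and $(H_4)$. Assume that, for each $\theta>1$, the quantities $\E[\theta^{|X_i|}]$ and $k_j^{-1}\sum_ik_i\E[X_i^{(j)}\theta^{|X_i|}]$ are bounded uniformly in $i,j,n$. Then $\Psi$ has a minimizer $x$, and $\P(|\tau|=k)=\Pi(k)e^{\Psi(x)+o(n)}$. Theorem \ref{main}(ii) holds with the Kesten's tree of the offspring distribution $x^zp^{(i)}(z)/\E[x^{X_i}]$.
\end{cor}

Let $(w_j,j\in\N)$ be positive weights with $\inf_jw_{j+1}/w_j>0$, such that $\Phi(x)=\sum_jw_jx^j/j!$ has positive radius of convergence. Let $x_*>0$ minimize $\Phi(x)/x$. The distribution $q(j)=w_jx_*^j/(j!\,\Phi(x_*))$ has mean $\nu\le1$.

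\begin{cor}\label{cor:graph}
Let $G$ be a connected $D$-regular simple graph with $n$ vertices and a root, where $D\to\infty$. Give each spanning tree the weight $\prod_vw_{c(v)}$, where $c(v)$ is the number of children of $v$. The total weight is
\[
\Big((1+o(1))\,\frac{D\,\Phi(x_*)}{e\,x_*}\Big)^n.
\]
Sample a tree according to its weight and order it at random. The empirical law of its subtrees of descendants converges in probability to the law of the GW tree with offspring distribution $q$.

If $\nu=1$, Theorem \ref{main}(ii) holds with the mono-type Kesten's tree of $q$. If $\nu<1$, there is condensation: the proportion of vertices whose parent has more than $M$ children tends to $1-\nu$ as $n\to\infty$ and then $M\to\infty$.
\end{cor}

The case $w_j=1$ is the theorem of Nachmias and Peres \cite{NP} for regular graphs.

A \emph{hyperforest} in a hypergraph is a set of edges whose incidence graph has no cycle. Isolated vertices count as components, so a hyperforest with one component is a spanning hypertree.

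\begin{cor}\label{cor:hyper}
Fix $s\ge2$. Consider a sequence of $(s+1)$-uniform $D$-regular hypergraphs on $n$ vertices, in which the maximal number of edges containing two given vertices is $o(D)$. There is $N_0=o(n)$ with the following property. Let $N=o(n)$ with $N\equiv n\pmod s$, and assume either that
\begin{itemize}
\item[(1)] $N\ge N_0$, or that
\item[(2)] $N=1$ and every set of $s$ vertices lies in at least $\gamma n$ edges, for a fixed $\gamma>0$.
\end{itemize}
Then the number of hyperforests with $N$ components is
\[
(sD)^{(n-N)/s}\,e^{-(1-1/s)n+o(n)}.
\]
A uniform one converges locally, as in Theorem \ref{main}(ii), to the Kesten's tree whose offspring is $s$ times a Poisson$(1/s)$ variable. In the limit, children are grouped consecutively by $s$, and each group forms an edge with its parent.
\end{cor}

\subsection{Reduction to one individual per type}
Let $V$ be a set of $n$ labels, $k_j$ of which have type $j$. Give each individual of $\tau$ an independent uniform label of its type. We obtain a GW tree with type set $V$. An individual with label $v$ has a mark (its color) and a word $w=(w_1,\dots,w_{|w|})$ listing the labels of its children. Let $p_v$ be the law of this marked word.

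Under $\bP$, let $F=(F_v,v\in V)$ be independent with laws $p_v$. We call $v$ a parent of the letters of $F_v$. We say that $F$ is a \emph{forest} if no letter occurs twice in $F$ and the parent relation has no cycle. Given $\tau$ with $|\tau|=k$, its labels are distinct with probability $\prod_jk_j!/k_j^{k_j}$. So, if $\alpha$ is the law of the label of the root,
\begin{equation}\label{eq:label}
\P(|\tau|=k,\ \tau\in\cdot\,)=\Pi(k)\,e^n\sum_{r\in V}\alpha(r)\,\bP(F\text{ is a tree rooted at }r,\ F\in\cdot\,).
\end{equation}

Let $m(v,u)$ be the mean number of occurrences of $u$ in $F_v$. It equals $m_{ij}/k_j$ if $v,u$ have types $i,j$. The hypotheses of Theorem \ref{upper} give:
\begin{itemize}
\item[$(L_1)$] The loads $\lambda(u)=\sum_vm(v,u)$ are bounded by a constant $C$.
\item[$(L_2)$] We have $\eta:=\max_{v,u}m(v,u)\to0$ and, for every $M$,
\[
\eta_M:=\max_{u,u'}\sum_v\bP(|F_v|\le M,\ u\text{ and }u'\text{ occupy two different positions of }F_v)\to0,
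\]
where $u=u'$ is allowed.
\item[$(L_3)$] Either $e^{|F_v|}$ is uniformly integrable for $v$ uniform, or the law of each word is a mixture of product measures whose factors have atoms uniformly $o(1)$.
\end{itemize}
The next three statements hold for arbitrary laws $p_v$ on words carrying a mark from a fixed finite set.

Let $\cf_\delta$ be the set of forests with at most $\delta n$ trees. For a finite marked plane tree $\bt$, let $I_\bt(v)$ be the indicator that the subtree of descendants of $v$ in the forest $F$ is $\bt$. Let $\pi_\bt(v)$ be the probability that the GW tree started from $v$, with its labels erased, is $\bt$.

\begin{prop}\label{prop:up}
Assume $(L_1)$--$(L_3)$, and let $\gamma>0$.
\begin{itemize}
\item[(i)] There is $\delta>0$ such that $\bP(\cf_\delta)\le e^{-(1-\gamma)n}$ for $n$ large.
\item[(ii)] For every $\bt$ there are $c,\delta>0$ such that, for $n$ large and all $\phi:V\to[0,1]$,
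\[
\bP\Big(F\in\cf_\delta,\ \Big|\sum_v\phi(v)\big(I_\bt(v)-\pi_\bt(v)\big)\Big|>\gamma n\Big)\le e^{-(1+c)n}.
\]
\end{itemize}
\end{prop}

\begin{prop}\label{prop:low}
Assume $(L_2)$, $\max_u|\lambda(u)-1|\to0$, $\min_vp_v(\emptyset)\ge\eps$, and that $|F_v|$ is uniformly integrable for $v$ uniform. For every $\delta>0$ there are $\rho\in(0,\delta)$ and $K$ such that, for $n$ large and all $B\subset V$ with $|B|\le\rho n$,
\[
\bP(F\in\cf_\delta,\text{ its trees have size at most }K,\text{ all elements of }B\text{ are roots})\ge e^{-(1+\delta)n}.
\]
\end{prop}

Both are proved in the Appendix. Theorem \ref{upper} follows from \eqref{eq:label} and Proposition \ref{prop:up} with $\phi=1$. We also need extinction to be uniform in $n$.

\begin{lem}\label{lem:tight}
Assume $\max_u\lambda(u)\le1+o(1)$, $\min_vp_v(\emptyset)\ge\eps$, and that $|F_v|$ is uniformly integrable for $v$ uniform. If the root of $\tau$ has a uniform label, then for every $h\ge0$:
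\[
\lim_{K\to\infty}\limsup_n\E[Z_h;\,\Card(\tau)>K]=0.
\]
\end{lem}

\begin{proof}
Let $x_v$ and $x_v'$ be the probabilities that the tree started from $v$ reaches heights $h$ and $h+1$. For a word $w$, set $y_i=x_{w_i}\prod_{l<i}(1-x_{w_l})$ and $y(w)=\sum_iy_i$. Since $x_{w_i}-y_i=x_{w_i}\sum_{l<i}y_l$, we have
\[
y(w)^2\le\sum_ix_{w_i}^2+2\Big(\sum_ix_{w_i}-y(w)\Big).
\]
Now $x_v'=\E[y(F_v)]$ and $y(\emptyset)=0$, so Cauchy-Schwarz gives $x_v'^2\le(1-\eps)\E[y(F_v)^2]$. Write $\langle\cdot\rangle$ for the average over $V$. The bound on the loads yields
\[
\langle x'^2\rangle\le(1-\eps)\langle x^2\rangle+2\langle x-x'\rangle+o(1).
\]
As $\langle x^2-x'^2\rangle\le2\langle x-x'\rangle$, we get $\eps\langle x\rangle^2\le4\langle x-x'\rangle+o(1)$. Summing over the heights gives $\eps h\,\P(Z_h>0)^2\le4+o(1)$. Since $\E[Z_h]\le1+o(1)$ for every $h$, the variable $\Card(\tau)$ is tight.

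It remains to see that $Z_h$ is uniformly integrable. For any $A$, the variable $Z_{h+1}$ is at most $AZ_1$ plus the contribution of the children of the root with more than $A$ descendants in generation $h+1$. This contribution has mean at most $(1+o(1))\E[Z_h;Z_h>A]$. We conclude by induction.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{sec:lower}
By Theorem \ref{upper}, we only have to show that the sum in \eqref{eq:label}, over all trees, is at least $e^{-n-o(n)}$. We connect the forests of Proposition \ref{prop:low}. Fix $\delta<1/2$, and let $\rho$ and $K$ be given by that proposition.

Assume first $(H_4')$, so that each one-letter word has probability at least $\eps/n$. Take a forest with $N\le\delta n$ trees. Order its trees in any way, and make each root the child of the first leaf of the preceding tree. Summing over the orders multiplies the probability by at least $N!(\eps/n)^N\ge(\eps\delta/e)^{\delta n}$. The forest is recovered from the resulting tree and the set of modified leaves. So $F$ is a tree with probability at least $e^{-(1+\delta+H(\delta))n}(\eps\delta/e)^{\delta n}$. As $\alpha$ is uniform and $\delta$ is arbitrary, (i) follows.

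Assume now $(H_4)$. By symmetry we fix the label of the root, and call it $r$ as well. For labels $u,v$ of types $j,i$, set $P(u,v)=P_{ji}/k_i$. This is a stochastic matrix on $V$. Let $p_v[S]$ be the probability that $F_v$ lists the set $S$ without repetition. Then $(H_4)$ gives
\begin{equation}\label{eq:insert}
p_v[S\cup\{u\}]\ge\eps P(u,v)\,p_v[S]\qquad(u\notin S).
\end{equation}
Taking $S=\emptyset$, we get $P(u,v)\le\eta/\eps^2$ and $\sum_uP(u,v)\le\eps^{-2}$.

Define the $P$-weight of a rooted tree as the product of $P(u,\text{parent of }u)$ over its non-root vertices. By the matrix-tree theorem and the identity $\det(I-AB)=\det(I-BA)$, the trees on $V$ rooted at $r$ have total $P$-weight
\[
\det\big(I-P+k_r^{-1}P\be_r\be_r^T\big)=\Delta_r/k_r\ge e^{-o(n)}.
\]
Here the determinant has size $d$, and we used $P\be_r=\be_r-(I-P)\be_r$ and $\det(I-P)=0$. We extract from these trees a small connected part, which every vertex can easily join.

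\begin{lem}\label{lem:back}
There is $\rho'>0$ such that, for $n$ large, some set $B\ni r$ with $|B|\le\rho n$ satisfies the following. We have $P(u,B)\ge\rho'$ for all $u\notin B$, and the trees on $B$ rooted at $r$ have total $P$-weight at least $e^{-H(\rho)n-o(n)}$.
\end{lem}

\begin{proof}
Consider the model where $v$ has independent Poisson$(P(u,v))$ numbers of children with label $u$. A tree on $V$ has probability $e^{-n}$ times its $P$-weight. The bounds on $P$ above show that Proposition \ref{prop:up} and Lemma \ref{lem:tight} apply to this model. So, for $L$ large, the trees in which more than $\rho n/2$ vertices have a subtree of size larger than $L$ have exponentially small total $P$-weight. The other trees rooted at $r$, which we call good, have total $P$-weight $e^{-o(n)}$.

Set $\rho'=\rho/(8L)$, and select each vertex independently with probability $2\rho'$. By Chebyshev's inequality, with high probability $P(u,\cdot)$ gives mass at least $\rho'$ to the selected set for all but $o(n)$ vertices $u$. Add these exceptional vertices and $r$. We obtain a set $B_0$ with $|B_0|\le3\rho'n$ and $P(u,B_0)\ge\rho'$ for all $u\notin B_0$.

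In a good tree, the ancestral lines of $B_0$ form a subtree with at most $\rho n/2+L|B_0|\le\rho n$ vertices. As $P$ is stochastic, the trees extending a given subtree have total $P$-weight at most that of the subtree. One of the at most $e^{H(\rho)n}$ possible vertex sets is therefore suitable.
\end{proof}

Take a forest as in Proposition \ref{prop:low} for this set $B$. Join the elements of $B$ by a tree rooted at $r$. Let every root $u\notin B$ choose a parent independently with law $P(u,\cdot)$. By the matrix-tree theorem, the result is a tree with probability $\det(I-A)$, where $A(u,u')=P(u,\text{tree of }u')$ is indexed by the roots outside $B$. The entries of $A$ are at most $K\eta/\eps^2$ and its row sums are at most $1-\rho'$. Hence
\[
-\log\det(I-A)=\sum_{l\ge1}\frac{\operatorname{tr}A^l}l\le\frac{nK\eta}{\eps^2}\sum_{l\ge1}(1-\rho')^{l-1}=o(n).
\]
We have added at most $\delta n$ edges. The whole construction is recovered from the final tree and the set of roots of the forest. By \eqref{eq:insert},
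\[
\bP(F\text{ is a tree rooted at }r)\ge\eps^{\delta n}\,e^{-(1+\delta+H(\delta)+H(\rho))n-o(n)}.
\]
Letting $\delta\to0$ ends the proof of (i).\qed

\subsection{Proof of Theorem \ref{main}(ii) and (iii)}
By (i) and Theorem \ref{upper}, in $\tau_n$ we have $N_\bt/n-\P_a(\bar\tau=\bt)\to0$ in probability, for every $\bt$. If $y$ is a vertex of $\bt$ at height $h$, then exactly $N_\bt$ vertices $x$ satisfy $f_h(\bar\tau_n,x)=(\bt,y)$. By \eqref{eq:sin}, the two measures in (ii) thus agree asymptotically on each of the finitely many pairs $(\bt,y)$ with $\Card(\bt)\le K$. These pairs have total mass $\E_a[Z_h;\Card(\tau)\le K]+o(1)$, which is close to $1$ for $K$ large by Lemma \ref{lem:tight}. This proves (ii).

For (iii), we cut the tree at regeneration points. See \cite{BS} and the references there for the analogous decomposition at the vertices of one type. Declare an individual of type $i$ whose only child has type $j$ to be \emph{free} with probability $\eps a_j/p^{(i)}(\be_j)$, and include this information in its mark. In $\tau$, every individual is then free with probability $\eps$, in which case its child has type law $a$. Cutting the edges from free vertices to their children splits the tree into marked \emph{blocks}. Under $\P_a$ the blocks are i.i.d., with a law $\zeta$.

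The proof of (ii) applies with the enlarged marks. So $\tau_n$ has $N=\eps n+o(n)$ blocks, of which $\eps\zeta(b)n+o(n)$ have a given shape $b$, in probability. In the labeled model, each cut edge has weight $\eps/n$ whatever its endpoints, and the root label is uniform. Given the labeled blocks, all ways of assembling them into a tree are therefore equally likely. There are $(N-1)!$ of them, by the cycle lemma.

Let $(\bt,x)$ be assembled from blocks $b_1,\dots,b_l$ and one unmarked leaf $x$, which is the child of a free vertex. The conditional probability of $\{\tau_n\in\T(\bt,x)\}$ is $(N-l-1)!/(N-1)!$ times the number of sequences of distinct blocks with shapes $b_1,\dots,b_l$. Using \eqref{eq:kesten} and $\sum_ja_ja_j^*=1$, we obtain
\[
\P(\tau_n\in\T(\bt,x))=\prod_{i=1}^l\zeta(b_i)+o(1)=\P(\tau^*\in\T(\bt,x))+o(1).
\]

Consider the pairs with $\Card(\bt)\le K$ in which $x$ has exactly $h+1$ free strict ancestors. Each event $\T(\bt,x)$ determines $r_h$, and these events are disjoint on trees with more than $2K$ vertices. It remains to show that their total mass is close to $1$ for $K$ large, uniformly in large $n$.

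The vector $a$ is a left eigenvector of the mean matrices $(\eps a_j)$ and $(m_{ij}-\eps a_j)$ of free and non-free births, with eigenvalues $\eps$ and $1-\eps$. Count the vertices of $\tau$ at height $g$ which have a free parent and $h+1$ free strict ancestors. Their mean number is $\binom{g-1}h\eps^{h+1}(1-\eps)^{g-h-1}$. These numbers do not depend on $n$, and they sum to $1$ over $g$. For each $g$, the restriction $\Card(\bt)\le K$ removes at most $\E_a[Z_g;\Card(\tau)>K]$. Lemma \ref{lem:tight} concludes the proof.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:tilt}]
Let $\lambda_j^x$ be the value of $\lambda_j$ for the law tilted by $x$. The function $\Psi$ is convex in $(\log x_j)$, with partial derivatives $k_j(\lambda_j^x-1)$. Set $\theta=2/\eps$. On $(0,\theta]^d$, condition $(H_4)$ and the moment bounds give $\eps x_j\le\lambda_j^x\le C'x_j$, for a constant $C'\ge1$. So a minimizer of $\Psi$ on $[1/(2C'),\theta]^d$ is interior. It is then a global minimizer, and all $\lambda_j^x$ equal $1$.

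The tilted law satisfies $(H_1)$, $(H_3)$(a), and $(H_4)$ with a smaller $\eps$. Its density with respect to $p^{(i)}$ is at most $\theta^{|z|}/\eps$. This gives the second part of $(H_2)$. The first part follows from
\[
\E[X_i^{(j)}\theta^{|X_i|}]\le\theta^Mm_{ij}+2^{-M}\E[X_i^{(j)}(2\theta)^{|X_i|}],
\]
where the last expectation is $O(k_j)$. Finally, tilting multiplies the probability of every tree with $|\tau|=k$ by $e^{-\Psi(x)}/x_r$. We apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
Take the vertices as types, with $k=(1,\dots,1)$. Let each individual have $j$ children with probability $q(j)$, placed at independent uniform neighbors. Then $(H_2)$ and $(H_3)$(c) hold, and $\lambda_j=\nu$. The probability of a spanning tree is its weight times $(x_*/D)^{n-1}\Phi(x_*)^{-n}$.

Alon \cite{A} proved that a connected $D$-regular simple graph has $((1-o(1))D)^n$ spanning trees as $D\to\infty$. Thus $(H_4)$ holds, with $P$ the simple random walk. If $\nu=1$, Theorem \ref{main} gives the result.

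If $\nu<1$, Theorem \ref{upper} gives the upper bound on the total weight. For the lower bound, set $\sigma=\inf_jw_{j+1}/w_j$ and replace $w_j$ by $w_M\sigma^{j-M}\le w_j$ for $j>M\ge2$. The new series $\Phi_M$ is entire, so the previous case applies to it. The continuous functions $\Phi_M(x)/x$ increase to $\Phi(x)/x$ and are at least $w_0/x+w_2x/2$. By compactness, their minima increase to $\Phi(x_*)/x_*$. This proves the lower bound.

Theorem \ref{upper} now gives the convergence of the subtrees of descendants. In particular, the proportion of vertices whose parent has at most $M$ children tends to $\sum_{j\le M}jq(j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyper}]
Let each vertex $v$ draw a Poisson$(1/s)$ number of independent uniform edges containing $v$. Let $F_v$ list their other vertices, edge by edge. If $D(u,v)$ is the number of edges containing $u\ne v$, then $m(v,u)=D(u,v)/(sD)$. So $\lambda(u)=1$, $\eta\to0$ and $\eta_M\le s\eta$. Propositions \ref{prop:up} and \ref{prop:low} apply.

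A hyperforest with $N$ rooted components has probability $e^{-n/s}(sD)^{-(n-N)/s}$. If $N\le\delta n$, its roots can be chosen in at most $e^{H(\delta)n}$ ways. Proposition \ref{prop:up} therefore gives the upper bound. Once the lower bound is known, it also gives the local limit, as in the proof of Theorem \ref{main}(ii).

(1) Let $\delta\to0$ slowly in Proposition \ref{prop:low}. We get some $N_0=o(n)$ for which the lower bound holds. Set $j=(N-N_0)/s=o(n)$. A hyperforest with $N$ components is contained in at most $(nD)^j/j!=(sD)^je^{o(n)}$ hyperforests with $N_0$ components. Deleting $j$ edges thus gives the lower bound for $N$.

(2) A random choice provides a set $R$ of $O(\log n)$ vertices such that every set of $s$ vertices forms an edge with an element of $R$. There is a hypertree whose vertex set $B$ contains $R$ and has size $O(\log n)$. Indeed, to add a vertex $u$ to a small hypertree, take $u$, one vertex of the hypertree and $s-2$ new vertices, and complete them into an edge with a new vertex.

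Add this hypertree to a forest given by Proposition \ref{prop:low}. As long as the number $c$ of components exceeds $4s/\gamma$, choose $s$ of the $\lfloor c/2\rfloor$ smallest components and a vertex in each. Complete them into an edge with a vertex outside these $s$ components. Each of them has size at most $2n/c$, so there are at least $\gamma n/2$ completions. This gives at least $\kappa c^sn$ possible edges, for a constant $\kappa>0$. The process stops after $j\le\delta n$ steps, with $O(1)$ components. Group those not containing $B$ by $s$, and join each group to $R$ by one edge.

Since $D\le n^s$, each forest produces at least
\[
(\kappa n)^j(j!)^s/(j+O(1))!\ge D^j\kappa^j(j!/n^j)^{s-1}n^{-O(1)}
\]
spanning hypertrees, by adding $j+O(\log n)$ edges. Each hypertree arises from at most $e^{H(\delta)n}$ hyperforests. Letting $\delta\to0$ gives the lower bound.
\end{proof}

\section{Appendix}

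\subsection{A tilted Bregman inequality}
Let $(W_s)$ be independent marked words with laws $p_s$, indexed by a finite set of \emph{slots}. Let $U\subset V$. Let $\ce$ be a set of configurations $W$ in which all words have length at most $M$, every element of $U$ occurs exactly once, and no other letter occurs.

For $W\in\ce$, a word of length at most $M$ is \emph{bad} for $s$ if it contains a letter of $W_s$, or if two of its positions hold letters of the same word $W_{s'}$. Let $b_s(W)$ be the $p_s$-probability of the words which are bad for $s$. The function
\[
\omega(b)=\int_0^1\log(1+3bt^{-M})\,dt
\]
is increasing and concave, and $\omega(0+)=0$.

Let $g_s(w,W)\in[0,1]$ vanish for $|w|>M$. Assume that, for all $W\in\ce$ and $s$, there is a set of at most $L$ slots other than $s$ such that $g_s(W_s,W')=g_s(W_s,W)$ whenever $W'\in\ce$ agrees with $W$ on this set. Put
\[
X(W)=\sum_sg_s(W_s,W)\qquad\text{and}\qquad Y(W)=\sum_s\sum_wp_s(w)g_s(w,W).
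\]

\begin{lem}\label{lem:breg}
For $\beta\in[0,1]$ and $0<t_0\le1/L$, we have
\[
\sum_{W\in\ce}\bP(W)\exp\Big(t_0\beta\big[(1-Lt_0)X(W)-(1+\beta)Y(W)\big]-\sum_s\omega(b_s(W))\Big)\le e^{-|U|}.
\]
\end{lem}

\begin{proof}
Let $T=(T_s)$ be independent and uniform on $[0,1]$. Given $T$, we build a configuration by filling the slots in decreasing order of $T_s$.

When slot $s$ is reached, a word is \emph{available} if it has length at most $M$ and its letters are unused elements of $U$. Let $\hat g_s(w)$ be the minimum of $g_s(w,W')$ over the $W'\in\ce$ which agree with the slots already filled. If there is no such $W'$, we stop. Otherwise, we choose an available word $w$ with probability
\[
\Xi_s^{-1}\,p_s(w)\,T_s^{-|w|}\exp\big(\beta\,\ind_{\{T_s\le t_0\}}\,\hat g_s(w)\big),
\]
where $\Xi_s$ is the normalizing constant. We also stop if $\Xi_s=0$. Let $Q_T(W)$ be the probability of producing $W$. By Jensen's inequality,
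\begin{equation}\label{eq:jensen}
\sum_{W\in\ce}\exp\big(\E[\log Q_T(W)]\big)\le1.
\end{equation}

Fix $W\in\ce$ with $\bP(W)>0$, and follow the run which produces $W$. The only randomness is now $T$. We have $\E\sum_s|W_s|\log(1/T_s)=|U|$. Given $T_s=t$, any $L$ other slots are all filled before $s$ with probability at least $1-Lt$. Hence
\[
\E\big[\ind_{\{T_s\le t_0\}}\hat g_s(W_s)\big]\ge t_0(1-Lt_0)\,g_s(W_s,W).
\]
Given $T_s=t$, a word $w$ which is not bad is available with probability at most $t^{|w|}$. Moreover $\hat g_s\le g_s(\cdot,W)$, and $e^{\beta g}\le1+\beta(1+\beta)g\le3$ for $g\in[0,1]$. Therefore
\[
\E[\Xi_s\,|\,T_s=t]\le1+\beta(1+\beta)\ind_{\{t\le t_0\}}\sum_wp_s(w)g_s(w,W)+3b_s(W)t^{-M}.
\]
Jensen's inequality and $\log(1+x+y)\le x+\log(1+y)$ give
\[
\sum_s\E[\log\Xi_s]\le t_0\beta(1+\beta)Y(W)+\sum_s\omega(b_s(W)).
\]
We insert these estimates in \eqref{eq:jensen}.
\end{proof}

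\subsection{Proof of Proposition \ref{prop:up}}
We may assume $\gamma\le1$. Let $\bt_1,\dots,\bt_j$ be the subtrees of the children of the root of $\bt$, and set $L=\Card(\bt)$. Let $\mathcal W$ be the set of words of length $j$ carrying the mark of the root of $\bt$. For a forest $F$, set
\[
g_v(w,F)=\phi(v)\,\ind_{\{w\in\mathcal W\}}\prod_{i=1}^jI_{\bt_i}(w_i).
\]
Define $X=\sum_vg_v(F_v,F)=\sum_v\phi(v)I_\bt(v)$ and $Y=\sum_{v,w}p_v(w)g_v(w,F)$.

\subsubsection{The empirical branching property}
We first find $c,\delta>0$ such that, for $n$ large and all $\phi$,
\begin{equation}\label{eq:XY}
\bP(F\in\cf_\delta,\ |X-Y|>\gamma n)\le e^{-(1+c)n}.
\end{equation}
Let $M\ge\max(L,2/\gamma)$. Fix the set $R$ of roots and the set $B$ of vertices with more than $M$ children. Then $|R|\le\delta n$ and $|B|\le n/M$. We define the slots according to the two cases of $(L_3)$.
\begin{itemize}
\item[-] In the first case, fix also $(F_v,v\in B)$. The slots are the vertices outside $B$, and $U$ is the set of non-roots whose parent is outside $B$.
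\item[-] In the second case, fix for each $v\in B$ the product measure chosen in the mixture. The slots are the vertices outside $B$, together with one slot for each position in the words $F_v$, $v\in B$. The latter slots hold one letter and have $g_s=0$. Here $U=V\setminus R$.
\end{itemize}
Let $\ce$ be the set of configurations of the slots, with words of length at most $M$, which give a forest with root set $R$.

There are at most $2n$ slots, and at most $nM$ ordered pairs of letters lie in a common slot. By $(L_2)$ and $(L_3)$, we get $\sum_sb_s\le2nM\,o(1)+nM\eta_M=o(n)$. By concavity, $\sum_s\omega(b_s)=o(n)$ uniformly.

To compute $g_v(F_v,F)$, we compare the subtrees of the children of $v$ with the $\bt_i$ and stop at the first difference. A vertex of $B$ is always a difference. This reads at most $L$ slots, none of which is $v$, since $F$ has no cycle. So Lemma \ref{lem:breg} applies.

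Removing $B$ from the sums leaves $X$ unchanged and changes $Y$ by at most $\gamma n/2$. Take $\beta=Lt_0=\gamma/8$. As $X,Y\le n$, the configurations of $\ce$ with $X-Y>\gamma n$ have probability at most
\[
e^{-|U|-c_0n+o(n)},\qquad\text{where }c_0=\gamma^3/(256L).
\]
The same bound holds for $Y-X>\gamma n$, using $\ind_{\{|w|\le M\}}-g_v$ in place of $g_v$.

We now sum over the fixed data. In the first case $|U|=n-|R|-\sum_{v\in B}|F_v|$, and we obtain
\[
\exp\Big(-(1+c_0)n+(\delta+H(\delta))n+\sum_v\E[e^{|F_v|};\,|F_v|>M]+o(n)\Big).
\]
In the second case we obtain the same bound, with $H(1/M)n$ in place of the sum over $v$. Since $c_0$ depends on neither $M$ nor $\delta$, we get \eqref{eq:XY} for $M$ large and $\delta$ small. The same computation with $g=0$ proves part (i).

\subsubsection{Induction on the tree}
If $j=0$, then $Y=\sum_v\phi(v)\pi_\bt(v)$, and (ii) is \eqref{eq:XY}. Let $j\ge1$ and assume (ii) for $\bt_1,\dots,\bt_j$, for every $\gamma$.

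The words of $\mathcal W$ with a repeated letter have total mass at most $n\eta_j=o(n)$, and we discard them. Replacing the factors $I_{\bt_i}$ by $\pi_{\bt_i}$ one at a time, we get
\[
Y-\sum_v\phi(v)\pi_\bt(v)=\sum_{l=1}^j\sum_uh_l(u)\big(I_{\bt_l}(u)-\pi_{\bt_l}(u)\big)+o(n),
\]
where
\[
h_l(u)=\sum_v\ \sum_{w\in\mathcal W,\,w_l=u}\phi(v)p_v(w)\prod_{i<l}\pi_{\bt_i}(w_i)\prod_{i>l}I_{\bt_i}(w_i)\in[0,C].
\]
The function $h_l$ depends on $F$. We show that it is close to a member of a small deterministic family.

Fix $F$ and $\rho\in(0,1/4)$. Let $S$ contain each vertex independently with probability $\rho$. Define $h_l^S$ by replacing each $I_{\bt_i}$ by $I_{\bt_i}\ind_S/\rho$. Then $h_l^S(u)$ has mean $h_l(u)$. Two of its terms are independent unless their words share a letter other than $u$. So its variance is at most $\rho^{-2j}Cj\eta_j=o(1)$. Hence there is a set $S$ with $|S|\le2\rho n$ and
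\[
\sum_u|\min(h_l^S(u),C)-h_l(u)|=o(n),
\]
uniformly in $F$ and $\phi$.

Given $\phi$, the function $h_l^S$ is determined by the sets $S\cap\{I_{\bt_i}=1\}$. It thus belongs to a family of at most $e^{jH(2\rho)n}$ functions which does not depend on $F$. Apply the induction hypothesis to $\bt_l$ and to each function $\min(h_l^S,C)/C$, with tolerance $\gamma/(2jC)$. The resulting constant $c$ does not depend on $\rho$, so we may choose $\rho$ with $jH(2\rho)<c/2$ and take a union bound. Together with \eqref{eq:XY}, this proves (ii) for $\bt$, with $2\gamma$ in place of $\gamma$.\qed

\subsection{Proof of Proposition \ref{prop:low}}
Marks play no role here. Let $\kappa>0$ be small, and choose $M$ with $\sum_v\E[|F_v|;|F_v|>M]\le\kappa n$ for $n$ large. Replace by the empty word every word which is longer than $M$ or has a repeated letter. This gives laws $\tilde p_v$, with product $\tilde\bP$ and loads $\tilde\lambda\le\lambda$. Since $p_v(\emptyset)\ge\eps$, we have
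\begin{equation}\label{eq:trunc}
\tilde\bP\le e^{(\kappa/\eps+o(1))n}\,\bP\qquad\text{and}\qquad\sum_u\tilde\lambda(u)\ge(1-\kappa-o(1))n.
\end{equation}
Fix an integer $g\ge4(M+1)/\kappa$. Set $\rho=1/g$ and $t_j=(1-\rho)^j$, and choose $J$ with $t_J\le\kappa$.

\subsubsection{The nibble}
We keep track of a set $U_j$ of untreated vertices and a set $A_j$ of available letters, with $U_0=A_0=V$. In round $j=0,\dots,J-1$, each $v\in U_j$ is treated with probability $\rho$. If it is, it independently draws $F_v$ with law
\[
Q_v(w)=\Xi_v^{-1}\,\tilde p_v(w)\,t_j^{-|w|}\,\ind_{\{w\subset A_j\}}.
\]
The normalizing constant satisfies $\eps\le\Xi_v\le t_J^{-M}$. So $Q_v\le C_1\tilde p_v$, with $C_1=t_J^{-M}/\eps$.

The letters drawn are removed from $A_j$. Each other letter $u\in A_j$ is kept according to an independent coin, with probability $(1-\rho)e^{\rho\tilde\lambda(u)}$. This is at most $1$ for $n$ large. At the end, the vertices of $U_J$ receive the empty word. Let $\mathbf Q$ be the law of the resulting configuration.

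We claim that, uniformly over sets $S,S'$ of bounded size,
\begin{equation}\label{eq:indep}
\P(S\subset A_j,\ S'\subset U_j)=t_j^{|S|+|S'|}+o(1).
\end{equation}
We also claim that, with $\Lambda_u=\sum_{v\in U_j}Q_v(u\in w)$, uniformly in $u$ and $v$,
\begin{equation}\label{eq:load}
\Xi_v\to1\qquad\text{and}\qquad\Lambda_u-\tilde\lambda(u)\ind_{\{u\in A_j\}}\to0\qquad\text{in }L^2.
\end{equation}

Equation \eqref{eq:indep} is clear for $j=0$. Assume it for $j$. Two independent words with law $\tilde p_v$ share a letter with probability at most $M\eta$. So the first two moments of $\Xi_v$ tend to $1$. Next, the bounded variable
\[
\sum_v\sum_{w\ni u}\tilde p_v(w)\,t_j^{-|w|}\,\ind_{\{v\in U_j,\ w\setminus\{u\}\subset A_j\}}
\]
has mean $\tilde\lambda(u)+o(1)$. The pairs of terms which share $v$, or a letter other than $u$, have mass at most $\tilde\lambda(u)(\eta+M\eta_M)$. So its variance is $o(1)$. This proves \eqref{eq:load} for $j$.

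Given the past, on $\{S\subset A_j,S'\subset U_j\}$, both inclusions survive round $j$ with probability
\[
(1-\rho)^{|S|+|S'|}\,e^{\rho\sum_{u\in S}\tilde\lambda(u)}\prod_{v\in U_j\setminus S'}\big(1-\rho\,Q_v(w\text{ meets }S)\big).
\]
By $(L_2)$ and $Q_v\le C_1\tilde p_v$, the product equals $\exp(-\rho\sum_{u\in S}\Lambda_u+o(1))$. So \eqref{eq:load} gives \eqref{eq:indep} for $j+1$, and both claims follow by induction.

\subsubsection{The entropy cost}
By \eqref{eq:load}, the mean number of letters drawn in round $j$ is $\rho t_j\sum_u\tilde\lambda(u)+o(n)$. Condition on the rounds in which the vertices are treated, and on the coins. Convexity and the chain rule bound the relative entropy $\mathcal D$ of $\mathbf Q$ with respect to $\tilde\bP$ by
\[
\E\Big[\sum_{j<J}\ \sum_{v\text{ treated in round }j}\big(|F_v|\log(1/t_j)-\log\Xi_v\big)\Big]+\E|U_J|\,\log(1/\eps).
\]
Since $\sum_{j\ge0}\rho t_j\log(1/t_j)=\frac{1-\rho}\rho\log\frac1{1-\rho}\le1$, we obtain
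\begin{equation}\label{eq:entropy}
\mathcal D\le\big(1+\kappa\log(1/\eps)+o(1)\big)n.
\end{equation}

\subsubsection{From the configuration to a forest}
To \emph{erase} a word is to replace it by the empty word. We erase words in four stages.
\begin{enumerate}
\item Erase the words containing a letter drawn twice. Both draws occur in the same round, so the mean number of such words is at most $\sum_j\rho^2\sum_u\E[\Lambda_u^2]\le\rho n+o(n)$.
\item Erase the remaining words containing an element of $B$. There are at most $\rho n$ of them.
\item Erase one word on each cycle. The cycles are disjoint, so at most $\rho n$ of them are longer than $g$. The mean number of the others is at most $\sum_{l\le g}C_1^l\operatorname{tr}(m^l)=O(\eta n)$.
\item Erase the words of the vertices whose height is in the least populated residue class modulo $g$. There are at most $\rho n$ of them.
\end{enumerate}
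We obtain a forest whose trees have size at most $K=(M+1)^g$, and in which the elements of $B$ are roots.

Let $N$ be its number of trees and $N'$ the number of erased words. Then $N$ is at most $n+MN'$ minus the number of letters drawn. Therefore
\[
\E[N+N']\le2\kappa n+4\rho(M+1)n+o(n)\le3\kappa n+o(n).
\]
So the event $\mathcal G=\{N+N'\le\sqrt\kappa\,n\}$ satisfies $\mathbf Q(\mathcal G)\ge1-4\sqrt\kappa$ for $n$ large. The entropy inequality $\mathbf Q(\mathcal G)\log(1/\tilde\bP(\mathcal G))\le\mathcal D+\log2$ and \eqref{eq:entropy} give
\[
\tilde\bP(\mathcal G)\ge\exp\Big(-\frac{1+\kappa\log(1/\eps)+o(1)}{1-4\sqrt\kappa}\,n\Big).
\]
On $\mathcal G$ there are at most $e^{H(\sqrt\kappa)n}$ possible sets of erased words, and each empty word has probability at least $\eps$. The forests obtained from $\mathcal G$ thus have $\tilde\bP$-probability at least $\eps^{\sqrt\kappa n}e^{-H(\sqrt\kappa)n}\tilde\bP(\mathcal G)$. We conclude by \eqref{eq:trunc}, taking $\kappa$ small in terms of $\delta$ and $\eps$.\qed

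\begin{thebibliography}{99}

\bibitem{ADG} R.~Abraham, J.-F. Delmas and H.~Guo. Critical multi-type Galton-Watson trees conditioned to be large. \emph{J. Theoret. Probab.}, 31, 2018.

\bibitem{AG} H.~S. Aldosari and C.~Greenhill. The average number of spanning hypertrees in sparse uniform hypergraphs. \emph{Discrete Math.}, 344, 2021.

\bibitem{Al} D.~Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.}, 1, 1991.

\bibitem{A} N.~Alon. The number of spanning trees in regular graphs. \emph{Random Structures Algorithms}, 1, 1990.

\bibitem{BBKW} C.~Beke, V.~Bo\v{s}kovi\'c, N.~Kam\v{c}ev and Y.~Wang. Optimal bounds on spanning tree embeddings. arXiv:2610.08362.

\bibitem{BS} M.~Bernard and R.~Stephenson. The skeleton-blocks decomposition of Bienaym\'e trees, and applications to their local convergence. arXiv:2609.20657.

\bibitem{CD} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.}, 299, 2016.

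\bibitem{CK} B.~Cuckler and J.~Kahn. Entropy bounds for perfect matchings and Hamiltonian cycles. \emph{Combinatorica}, 29, 2009.

\bibitem{GIL} C.~Greenhill, M.~Isaev and G.~Liang. Spanning trees in random regular uniform hypergraphs. arXiv:2005.07350.

\bibitem{HNT} J.~Hladk\'y, A.~Nachmias and T.~Tran. The local limit of the uniform spanning tree on dense graphs. \emph{J. Stat. Phys.}, 173, 2018.

\bibitem{J} S.~Janson. Simply generated trees, conditioned Galton-Watson trees, random allocations and condensation. \emph{Probab. Surv.}, 9, 2012.

\bibitem{Ka} J.~Kahn. A linear programming perspective on the Frankl-R\"odl-Pippenger theorem. \emph{Random Structures Algorithms}, 8, 1996.

\bibitem{K} H.~Kesten. Subdiffusive behavior of random walk on a random cluster. \emph{Ann. Inst. H. Poincar\'e}, 22, 1986.

\bibitem{KLPP} T.~Kurtz, R.~Lyons, R.~Pemantle and Y.~Peres. A conceptual proof of the Kesten-Stigum theorem for multi-type branching processes. In \emph{Classical and modern branching processes}, Springer, 1997.

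\bibitem{Ku} \'A.~K\'usz. The local limit of weighted spanning trees on balanced networks. arXiv:2512.25001.

\bibitem{KSW} M.~Kwan, R.~Safavi and Y.~Wang. Counting perfect matchings in Dirac hypergraphs. arXiv:2408.09589.

\bibitem{L} Z.~Luria. New bounds on the number of $n$-queens configurations. arXiv:1705.05225.

\bibitem{MP} A.~M\'esz\'aros and Y.~Peled. Product approximations for uniform spanning trees and determinantal processes. arXiv:2610.11554.

\bibitem{NP} A.~Nachmias and Y.~Peres. The local limit of uniform spanning trees. \emph{Probab. Theory Related Fields}, 182, 2022.

\bibitem{P} S.~P\'enisson. Beyond the Q-process: various ways of conditioning the multitype Galton-Watson process. \emph{ALEA}, 13, 2016.

\bibitem{PT} R.~Poudevigne and P.~Th\'evenin. Existence of critical tiltings and local limits of general size-conditioned Bienaym\'e-Galton-Watson multitype trees. arXiv:2503.11501.

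\bibitem{R} J.~Radhakrishnan. An entropy proof of Bregman's theorem. \emph{J. Combin. Theory Ser. A}, 77, 1997.

\bibitem{Ro} V.~R\"odl. On a packing and covering problem. \emph{European J. Combin.}, 6, 1985.

\bibitem{Ste} R.~Stephenson. Local convergence of large critical multi-type Galton-Watson trees and applications to random maps. \emph{J. Theoret. Probab.}, 31, 2018.

\bibitem{Stu} B.~Stufler. Rerooting multi-type branching trees: the infinite spine case. arXiv:1908.04843.

\bibitem{Y} R.~Yuster. The number of bounded-degree spanning trees. arXiv:2207.14574.

\end{thebibliography}
\end{document}
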